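# Non-thermal CMSSM at any reheating temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the neutralino density left by decaying moduli and apply them to the CMSSM. The bounds follow from the Boltzmann equations without a sudden-decay or freeze-out approximation. The first limits how far any number of moduli, with any lifetimes, can dilute the thermal abundance. For a light Higgsino and a gravitationally coupled modulus yielding at least $10^{-3}$ neutralinos per decay, the loss is below 5%. The second brackets the enhancement at low reheating temperature $T_R$. We combine them with an exact tree-level expression for the neutralino-nucleon coupling. This turns the LZ limit into a bound on the gaugino mass which needs no assumption about the neutralino share of dark matter. With standard cross sections, a Higgsino-like neutralino above 250 GeV is excluded for unified gaugino masses up to 3 TeV and every $T_R$ below freeze-out. For negative $\mu$ this assumes $\tan\beta\geq10$ and heavy Higgs bosons above 2 TeV. The exclusion extends to all $T_R$ above 280 GeV for positive $\mu$, and above 410 GeV for negative $\mu$.

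## 1. Motivation for a lower bound on non-thermal dark matter

If the lightest supersymmetric particle (LSP) is a stable neutralino $\chi$, its direct detection rate is proportional to its share of dark matter (DM), $R\equiv\Omega_\chi h^2/0.12$. A null result excludes a model only if $R$ is bounded from below. String compactifications make this difficult, because their moduli decay late and inject both neutralinos and entropy [2, 3].

Aparicio et al. [1] added the reheating temperature $T_R$ to the CMSSM parameters and scanned unified gaugino masses $M\leq3$ TeV. They found a viable Higgsino-like LSP with $m_\chi\simeq280$–$340$ GeV. It makes up all of DM at $T_R\simeq2$ GeV and part of it at $T_R=5$ or $10$ GeV.

Later work has dealt with two special values of $R$:

- **$R=1$.** Gamma-ray and antiproton data have been used to exclude Higgsinos below 300 GeV [4] and 565 GeV [5]. Martin [6] derived strong gaugino mass bounds from LZ [7]. The failure of the $R=1$ benchmark of [1] is therefore known.
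- **The thermal value $R=R_{\rm th}$.** The current bounds are those of Martin [6] and of Baer, Barger and Sengupta [8]. The latter leave entropy dilution open as an escape, remarking that it seems to need suppressed decays to superpartners.

The density in between is known from scaling estimates [2, 3], semi-analytic approximations [9] and numerical solutions at chosen parameters [3, 10, 11]. These suggest that a sizeable branching ratio prevents dilution. We know of no inequality which establishes this for a general history.

This paper supplies such inequalities. They extend the thermal exclusions of [6, 8] to modulus cosmologies, and they give stronger bounds when $T_R$ is below $T_f\equiv m_\chi/20$. All the numbers we derive are evaluations of closed formulae.

Sec. 2 treats the coupling of the LSP to nucleons. Sec. 3 derives the density bounds and imposes LZ. Sec. 4 discusses the outcome and its limitations, and Sec. 5 concludes.

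## 2. CMSSM soft terms and the LSP-nucleon coupling

Gaugino mass unification gives $M_1\simeq0.46M$ and $M_2\simeq1.8M_1$, both positive. The scan of [1] thus has $M_1\leq1.4$ TeV. We take $\mu$ real and $\tan\beta>1$, neglect squark exchange, and work at tree level in the Higgs decoupling limit. With the nucleon matrix elements of [11], the spin-independent cross section is

$$\sigma_{\rm SI}=8.8\times10^{-48}\,{\rm cm}^2\,(D/{\rm GeV})^2,\qquad D=D_h+\epsilon D_H. \tag{2.1}$$

Here $D_h=-v\,\partial m_\chi/\partial h$ and $D_H=-v\,\partial m_\chi/\partial H$, with $v=246$ GeV. The weight of heavy Higgs exchange is $\epsilon=(m_h^2/m_H^2)[r_d\tan\beta-(1-r_d)\cot\beta]$, where $r_d\simeq0.5$ is the down-type share of the Higgs-nucleon coupling.

Let $f$ be the Higgsino fraction of the LSP, and define

$$\Delta=m_Z^2\left(\frac{s_W^2}{M_1-m_\chi}+\frac{c_W^2}{M_2-m_\chi}\right),\qquad \omega=\sin2\beta+\epsilon|\cos2\beta|. \tag{2.2}$$

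We consider $m_\chi\geq250$ GeV and, as in [1], $f\geq0.1$. For $\mu>0$ we need only $\omega\geq0$, which holds whenever $m_H>m_h$. For $\mu<0$ we assume $10\leq\tan\beta\leq55$, $m_H\geq2$ TeV and $r_d\leq0.6$. Then $\sin2\beta\leq0.2$ and $\omega\leq0.23$.

To all orders in $m_Z$ the coupling is

$$D=f\,\frac{\Delta}{1+\Delta/2m_\chi}\left(1+\frac{\omega\mu}{m_\chi}\right). \tag{2.3}$$

The zero of the last factor is the known blind spot [12, 13]. It cannot be reached in the region considered, where

$$D\geq\begin{cases}\eta\,\min(\Delta,\,7\ {\rm GeV}), & f\geq0.97,\\ 7\ {\rm GeV}, & 0.1\leq f\leq0.97,\end{cases}\qquad \eta=\begin{cases}0.95,&\mu>0,\\0.72,&\mu<0.\end{cases} \tag{2.4}$$

We call the LSP Higgsino-like if $f\geq0.97$. The derivation has four steps.

**1. The eigenvector.** Let $N$ be a unit eigenvector with eigenvalue $\ell$ in the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$. Set $\gamma=m_Z(c_WN_2-s_WN_1)$ and $\delta=s_\beta N_4-c_\beta N_3$. The eigenvalue equations are

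$$(M_1-\ell)N_1=-s_Wm_Z\delta,\qquad (M_2-\ell)N_2=c_Wm_Z\delta,$$

$$\ell N_3+\mu N_4=\gamma c_\beta,\qquad \mu N_3+\ell N_4=-\gamma s_\beta. \tag{2.5}$$

For the LSP, the norm of the second line gives

$$|\mu|\leq m_\chi+zm_Z,\qquad z\equiv\sqrt{(1-f)/f}\leq3. \tag{2.6}$$

Solving (2.5) gives

$$N_3=-\gamma\frac{\ell c_\beta+\mu s_\beta}{\mu^2-\ell^2},\qquad N_4=\gamma\frac{\ell s_\beta+\mu c_\beta}{\mu^2-\ell^2},\qquad \gamma=\Delta(\ell)\,\delta,$$

where $\Delta(\ell)$ is (2.2) with $m_\chi\to\ell$. The eigenvalue condition is therefore

$$\Delta(\ell)\,\frac{\ell+\mu\sin2\beta}{\mu^2-\ell^2}=1. \tag{2.7}$$

**2. The LSP eigenvalue is positive and below $M_*\equiv\min(M_1,|\mu|)$.** The lowest eigenvalue is at most $-|\mu|$. The gaugino-Higgsino block has norm $m_Z$, so by Weyl's inequality the second eigenvalue lies within $m_Z$ of $M_*$. It therefore exceeds $-m_Z$. Since every eigenvalue has modulus at least $m_\chi>m_Z$, it is positive, and $M_*\geq m_\chi-m_Z$.

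It follows that $M_*+\mu\sin2\beta>0$. For $\mu<0$ this uses (2.6), which bounds the expression below by $0.8m_\chi-1.6m_Z$. The left side of (2.7) then runs from $-\infty$ to $+\infty$ on $(-|\mu|,M_*)$, so an eigenvalue lies there. The second eigenvalue is thus below $M_*$ and equals $m_\chi$.

**3. The coupling.** The fields $h$ and $H$ shift $(v_d,v_u)$ along $(c_\beta,s_\beta)$ and $(s_\beta,-c_\beta)$. The Hellmann-Feynman theorem gives $D_h=2\gamma\delta$ and $D_H=-2\gamma(s_\beta N_3+c_\beta N_4)$. Using (2.7) to simplify $f=N_3^2+N_4^2$, we find

$$D=2\gamma^2\frac{m_\chi+\omega\mu}{\mu^2-m_\chi^2},\qquad f=\frac{\gamma^2(2m_\chi+\Delta)}{\Delta(\mu^2-m_\chi^2)}=\frac{\delta^2(2m_\chi+\Delta)}{m_\chi+\mu\sin2\beta}. \tag{2.8}$$

Eliminating $\gamma$ proves (2.3).

**4. The lower bound.** The last factor of (2.3) is at least 1 for $\mu>0$. By (2.6) it is at least $0.77-0.0839z$ for $\mu<0$. If $f\geq0.97$ then $z\leq0.176$, and the middle factor is at least $\min(\Delta,7\,{\rm GeV})/1.014$. This gives the first line of (2.4).

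For the second line, (2.5) and $s_W<c_W$ imply $1-f\leq\delta^2\Delta^2/(s_Wm_Z)^2$. We always have $\delta^2\leq f$, and (2.8) gives $\delta^2\leq f/2$ for $\mu<0$. Hence $\Delta\geq43.8z$ GeV for $\mu>0$ and $\Delta\geq61.9z$ GeV for $\mu<0$.

Insert these bounds in (2.3), with $f=1/(1+z^2)$ and the worst case $m_\chi=250$ GeV. The logarithm of each factor is concave in $\ln z$, so the minimum on $0.1758\leq z\leq3$ is at an endpoint. The endpoint values exceed 7.3 and 10.4 GeV for $\mu>0$, and 7.8 and 7.0 GeV for $\mu<0$. This completes the proof of (2.4).

## 3. Non-thermal CMSSM

### 3.1 Boltzmann equations and modulus domination

We use the standard equations for the neutralino density $n$ and entropy density $s$ [3, 11]:

$$\dot n+3Hn=-\sigma(n^2-n_{\rm eq}^2)+J,\qquad \dot s+3Hs=Q/T. \tag{3.1}$$

Here $\sigma(T)=\langle\sigma_{\rm eff}v\rangle$ includes coannihilations. A modulus of width $\Gamma$ contributes $\Gamma\rho_{\rm mod}$ to $Q$ and ${\rm Br}_\chi\Gamma\rho_{\rm mod}/m_{\rm mod}$ to $J$, where ${\rm Br}_\chi$ is the mean number of LSPs per decay. We write $Y=n/s$ and $S=sa^3$, so that $R=m_\chi Y_\infty/(4.37\times10^{-10}\,{\rm GeV})$.

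We define $T_R$, the coupling $c$ and a combination $\zeta$ by

$$\rho_{\rm rad}(T_R)=3M_P^2\Gamma^2,\qquad \Gamma=c\,\frac{m_{\rm mod}^3}{M_P^2},\qquad \zeta={\rm Br}_\chi\,c^{1/3}, \tag{3.2}$$

with $M_P=2.435\times10^{18}$ GeV. In applications we take $T_R\geq3$ MeV and $\zeta\geq10^{-3}$. This corresponds to the values ${\rm Br}_\chi\gtrsim10^{-3}$ and $c\sim1$ of [1]. Showering alone gives about $10^{-2}$ LSPs per Higgs boson and $10^{-1}$ per gluon at virtualities of 10–100 TeV [14].

We first bound the background for one modulus which dominates long before it decays, with constant $g_*$. Let $y=\Gamma t$ and normalise $a\to y^{2/3}$ at early times. With $E=\frac43M_P^2\Gamma^2$,

$$\rho_{\rm mod}a^3=Ee^{-y},\qquad \rho_{\rm rad}a^4=EA(y),\qquad A(y)=\int_0^y a\,e^{-y'}dy'.$$

Define $\theta$ by $S_\infty/a^3=s(T_R)\theta^3$, which means $\theta^4=4A_\infty/9a^4$. Then

$$2y-\tfrac43\leq\theta^{-2}\leq2y. \tag{3.3}$$

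To see this, set $\Phi=ae^{-y}+A$. It obeys $\Phi'=a'e^{-y}>0$ and tends to $A_\infty$. The Friedmann equation reads $(\theta^{-2})'=2\sqrt{\Phi/A_\infty}$, which gives the upper bound. Non-negative pressure implies $ya'\leq\frac23a$, so

$$2y-\theta^{-2}\leq2\int_0^\infty\left(1-\frac{\Phi}{A_\infty}\right)dy=\frac{2}{A_\infty}\int_0^\infty ya'e^{-y}dy\leq\frac43 .$$

The same inequality gives $a\leq y^{2/3}$, and hence $A_\infty\leq0.903$. The yield in the absence of annihilation therefore satisfies

$$Y_0=\frac{{\rm Br}_\chi E}{m_{\rm mod}S_\infty}=\frac13\left(\frac{9}{4A_\infty}\right)^{3/4}\frac{{\rm Br}_\chi T_R}{m_{\rm mod}}\geq0.66\,\frac{{\rm Br}_\chi T_R}{m_{\rm mod}}. \tag{3.4}$$

For numerical values we set $g_*=86.25$. Then $m_{\rm mod}/T_R=1.96\times10^6\,({\rm GeV}/cT_R)^{1/3}$.

### 3.2 Relic density for arbitrary reheating temperature

Let $Y_{\rm th}(T)$ be the solution in standard cosmology, where $H=H_{\rm rad}(T)$. Let $\nu$ be a constant bounding its slope at the temperatures reached after some initial time $t_i$:

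$$0\leq\nu_T\equiv\frac{d\ln Y_{\rm th}}{d\ln s}\leq\nu .$$

Let $j=JT/Q$ be the number of neutralinos injected per unit of injected entropy. Every solution of (3.1) with $H\geq H_{\rm rad}(T)$ and $Q\geq0$ satisfies

$$\boxed{\ \frac1{Y_\infty}\leq\frac1{Y_{{\rm th},\infty}}+\frac{(1+\nu)^2}{4\nu}\int\frac{d(S/S_\infty)^\nu}{j}+\left(\frac{S_i}{S_\infty}\right)^{\nu}\max(W_i,0)\ } \tag{3.5}$$

where $W=1/Y-1/Y_{\rm th}(T)$. The functions $\sigma(T)$ and $g_*(T)$ need not be constant. There may be any number of moduli, dominant or not, as well as dark radiation.

*Proof.* Put $Z=1/Y$, $Z_{\rm th}=1/Y_{\rm th}(T(t))$ and $q=\dot S/S\geq0$. Eq. (3.1) and the chain rule give

$$\dot Z=s\sigma(1-Y_{\rm eq}^2Z^2)+q(Z-jZ^2),\qquad \dot Z_{\rm th}=\nu_TZ_{\rm th}(3H-q).$$

The equation defining the standard solution is $3H_{\rm rad}\nu_TZ_{\rm th}=s\sigma(1-Y_{\rm eq}^2Z_{\rm th}^2)$. Therefore

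$$\dot W=-s\sigma Y_{\rm eq}^2(Z^2-Z_{\rm th}^2)-3(H-H_{\rm rad})\nu_TZ_{\rm th}+q\,(Z+\nu_TZ_{\rm th}-jZ^2).$$

Whenever $W>0$ the first two terms are non-positive, so

$$\dot W+\nu qW\leq q\left[(1+\nu)Z-jZ^2\right]\leq q\,\frac{(1+\nu)^2}{4j}.$$

The left side equals $S^{-\nu}\,d(S^\nu W)/dt$. Multiplying by $S^\nu$ and integrating over the times when $W>0$ gives (3.5). ∎

The thermal solution follows $Y_{\rm eq}$, whose slope is $(m_\chi/T-3/2)/3$, until it flattens at $m_\chi/T\lesssim30$. We therefore take $\nu=10$. The last term of (3.5) vanishes if the initial abundance is at least the standard one. Otherwise it is suppressed by the tenth power of the total dilution factor, and we drop it.

For the background of Sec. 3.1, let $P=A/A_\infty$. Then $S/S_\infty=P^{3/4}$, $T=T_R\theta P^{1/4}$ and $j={\rm Br}_\chi T/m_{\rm mod}$. Integration by parts and $ya'\leq\frac23a$ give $\int y\,dP\leq\frac53$. By (3.3), Jensen's inequality and $dP^{29/4}\leq\frac{29}{4}dP$,

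$$\int\frac{T_R}{T}\,dP^{15/2}\leq\frac{30}{29}\int\sqrt{2y}\;dP^{29/4}\leq\frac{30}{29}\sqrt{2\cdot\frac{29}{4}\cdot\frac53}<5.1 .$$

The second term of (3.5) is thus below $16\,m_{\rm mod}/({\rm Br}_\chi T_R)$. In terms of DM fractions,

$$\frac1R\leq\frac1{R_{\rm th}}+\frac{14\ {\rm GeV}}{m_\chi}\left(\frac{10^{-3}}{\zeta}\right)\left(\frac{\rm GeV}{T_R}\right)^{1/3}. \tag{3.6}$$

A term of this form is unavoidable, since $Y_\infty$ cannot exceed $Y_0$ when thermal production is negligible.

### 3.3 Relic density for low reheating temperature

At low $T_R$ the density lies well above the thermal value. Keep the background of Sec. 3.1, suppose $\sigma(T)\leq\bar\sigma$, and define

$$\lambda=\bar\sigma s(T_R)/\Gamma,\qquad p=\lambda Y_0,\qquad F=\lambda Y_\infty .$$

The sudden-decay estimate underlying [1] is $F\simeq\min(1,p)$. The actual solution satisfies, for every $L\geq2/3$,

$$\boxed{\ F\geq\left[\frac{1}{\sqrt{2L+1/2}}+\frac{e^L}{p}\right]^{-1}\ } \tag{3.7}$$

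whatever the initial abundance and the thermal production. If $\sigma=\bar\sigma$ and $n_{\rm eq}$ is negligible for $y\geq L$, it also satisfies

$$F\leq\sqrt{2L}+\frac{p\,e^{-L}}{2L^2}. \tag{3.8}$$

*Proof.* The variable $X=\lambda na^3/S_\infty$ tends to $F$ and obeys

$$X'=V-UX^2,\qquad U=(\sigma/\bar\sigma)\,\theta^3,\qquad V=pe^{-y}+UX_{\rm eq}^2 .$$

We use the classical completion of the square for a Riccati equation. For any function $u$,

$$(Xu^2)'=Vu^2+\frac{u'^2}{U}-\frac{(u'-UXu)^2}{U}.$$

The function $1/X$ obeys the same equation as $X$, with $U$ and $V$ exchanged. So any $u$ with $u(L)=0$ and $u(\infty)=1$ gives two bounds:

$$F\leq\int_L^\infty\left(Vu^2+\frac{u'^2}{U}\right)dy,\qquad \frac1F\leq\int_L^\infty\left(Uu^2+\frac{u'^2}{V}\right)dy. \tag{3.9}$$

In the second, choose $u=1-e^{-x}$ with $x=y-L$. The derivative term is at most $e^L/p$. By (3.3) and integration by parts, the other term is at most

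$$\int_0^\infty(2L-\tfrac43+2x)^{-1/2}\,d(u^2).$$

The integrand is a concave function of $x^{-1/2}$. The mean of $x^{-1/2}$ in the probability measure $d(u^2)$ is $(2-\sqrt2)\sqrt\pi$, whose inverse square exceeds $11/12$. Jensen's inequality then bounds the integral by $(2L+\frac12)^{-1/2}$, proving (3.7).

In the first bound of (3.9), choose $u=1-\sqrt{L/y}$. Using $U\geq(2y)^{-3/2}$ and $u\leq x/2L$ gives (3.8). ∎

Choosing $L$ separately in the two bounds gives $3.1<F<3.8$ at $p=10^4$ and $4.1<F<4.7$ at $p=10^6$. As $p\to\infty$, $F/\sqrt{2\ln p}\to1$. The tail of the decay replenishes the neutralinos for several modulus lifetimes, as in the quasi-static regime of [9]. Eqs. (3.7) and (3.8) put controlled limits on this effect.

### 3.4 Direct detection constraints

We use three inputs.

- **Annihilation.** For a Higgsino with full coannihilation [15], $\sigma=g_2^4(21+3\tan^2\theta_W+11\tan^4\theta_W)/(512\pi m_\chi^2)\simeq2.5\times10^{-3}/m_\chi^2$. The rate drops once the heavier states decouple. We adopt $\bar\sigma=3.0\times10^{-3}/m_\chi^2$ to allow for Sommerfeld and finite-$m_W$ corrections.
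- **Thermal density.** We take $R_{\rm th}\geq(m_\chi/1.2\,{\rm TeV})^2$ for a Higgsino, normalised to the thermal mass quoted in [11].
- **LZ.** With $\hat m=m_\chi/{\rm TeV}$, the limit is $R\,\sigma_{\rm SI}\leq3\times10^{-47}\,\hat m\ {\rm cm}^2$ [6, 7].

Since $m_\chi<M_1$, the range $0.25\leq\hat m\leq1.4$ suffices for $M\leq3$ TeV. Let $r=T_R/T_f$. Then $\lambda=12.3\,\bar\sigma M_PT_R$ and (3.4) give

$$R\geq0.5\,\hat m^2F/r,\qquad p\geq5500\,\hat m^{-2/3}r^{4/3}\geq4300\,r^{4/3}. \tag{3.10}$$

By (3.7),

$$\frac rF\leq\frac{r}{\sqrt{2L+1/2}}+\frac{e^L}{4300\,r^{1/3}}.$$

The right side is convex in $r$. Take $L=5$ on $[10^{-2},1]$ and $L=2$ on $[10^{-6},10^{-2}]$. All four endpoint values are below $1/2.9$, and these intervals cover $3\ {\rm MeV}\leq T_R\leq T_f$. For $T_R>T_f$ we use (3.6) instead. Thus

$$R\geq1.45\,\hat m^2\quad(T_R\leq T_f),\qquad R\geq0.69\,\hat m^2\quad(\text{any }T_R). \tag{3.11}$$

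LZ requires $D\leq1.847\,{\rm GeV}\sqrt{\hat m/R}$. By (3.11) this is below 4.5 GeV, and hence below $7\eta$ GeV. For a Higgsino-like LSP, (2.4) then imposes the same upper limit on $\eta\Delta$. Convexity applied to (2.2) with $M_2=1.8M_1$ gives $\Delta\geq5470\,{\rm GeV}^2/(M_1-0.71m_\chi)$. We arrive at

$$\boxed{\ M_1\geq0.71\,m_\chi+2.96\ {\rm TeV}\times\eta\,\sqrt{R_{\min}/\hat m}\ } \tag{3.12}$$

where $R_{\min}$ is any of the lower bounds (3.10) and (3.11).

#### 3.4.1 Results for positive $\mu$

For $T_R\leq T_f$, eq. (3.12) gives $M_1>1.8$ TeV for all $m_\chi\geq250$ GeV in our range. Without any restriction on $T_R$, it gives $M_1>1.4$ TeV for $m_\chi\geq280$ GeV. Neither statement depends on $\tan\beta$ or on the scalar soft terms, provided the scalars are heavy.

#### 3.4.2 Results for negative $\mu$

Destructive interference weakens the bound. For $T_R\leq T_f$ we obtain $M_1>1.45$ TeV for $m_\chi\geq250$ GeV. Without any restriction on $T_R$, we obtain $M_1>1.4$ TeV for $m_\chi\geq410$ GeV.

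## 4. Discussion of results

### 4.1 Analysis of the remaining parameter space

The table evaluates (3.7), (3.10) and (3.12), rounding down. The rows marked "any" use (3.11). The last two columns should be compared with the range $M_1\leq1.4$ TeV scanned in [1].

| $m_\chi$ (GeV) | $T_R$ (GeV) | $L$ | $R_{\min}$ | Minimum $M_1$ (TeV), $\mu>0$ | Minimum $M_1$ (TeV), $\mu<0$ |
|---|---|---|---|---|---|
| 300 | 2 | 3.6 | 0.83 | 4.8 | 3.7 |
| 300 | 5 | 4.5 | 0.37 | 3.3 | 2.5 |
| 300 | 10 | 5.3 | 0.20 | 2.5 | 1.9 |
| 300 | 15 | 5.7 | 0.14 | 2.1 | 1.6 |
| 300 | any | – | 0.062 | 1.49 | 1.18 |
| 500 | 5 | 3.8 | 1.5 | overproduced | overproduced |
| 500 | 10 | 4.5 | 0.86 | 4.0 | 3.1 |
| 500 | 25 | 5.4 | 0.38 | 2.8 | 2.2 |
| 500 | any | – | 0.17 | 1.99 | 1.59 |

**The multi-component solutions of [1].** These are excluded along with the benchmark. At $m_\chi=300$ GeV and $M_1\leq1.4$ TeV, the rate exceeds the LZ limit by at least a factor of 8 for $T_R=2$ GeV and a factor of 2 for $T_R=10$ GeV. Both factors hold for either sign of $\mu$.

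**Comparison with thermal bounds.** Setting $R=R_{\rm th}$, as in [6, 8], corresponds to the rows marked "any". With the same inputs, the bound on $M_1-0.71m_\chi$ is more than 1.4 times stronger for every $T_R\leq T_f$. It is 2.4 times stronger at $m_\chi=300$ GeV and $T_R=5$ GeV.

**Entropy dilution.** Eq. (3.6) holds for any LSP composition and does not use universality. For $R_{\rm th}\leq m_\chi/(2\,{\rm TeV})$, as for light Higgsinos, it gives $R\geq0.95R_{\rm th}$ at all $T_R\geq3$ MeV. A modulus with $\zeta\geq10^{-3}$ can therefore rescue such a point excluded in [6, 8] only if its rate lies within about 5% of the limit.

**Mixed neutralinos.** For $0.1\leq f\leq0.97$, eq. (2.4) and LZ require $R\leq0.07\,\hat m$. If $\sigma\leq k\bar\sigma$ with $k\geq1$, the derivation of (3.11) gives $R\geq1.45\,\hat m^2/k$ for $T_R\leq T_f$. Survival thus needs $k\geq20\,\hat m\geq5$. A Bino admixture ordinarily reduces annihilation, but we have not excluded resonances or sfermion coannihilations strong enough to meet this condition.

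### 4.2 Uncertainties and limitations

Eq. (2.3) is exact at tree level, and (3.5) is an exact consequence of (3.1). Eqs. (3.7) and (3.8) also assume one dominant modulus and constant $g_*$. Eq. (3.1) itself presupposes kinetic equilibrium and fast conversion among coannihilating states.

The exclusions depend in addition on the inputs of Sec. 3.4, and on the local neutralino fraction being equal to the cosmic one. Loop corrections, nucleon matrix elements and the local DM density all affect the rate. Rescaling it by a factor $K$ rescales the second term of (3.12) by $\sqrt K$. A 30% change would move the thresholds of 250, 280 and 410 GeV, which have little margin. It would not remove the factors of 8 and 2 above. The choice of $\nu$ matters little, since a larger value multiplies only the small term in (3.6), by at most $(\nu/10)^{3/2}$.

We have not closed the whole of $M\leq3$ TeV. Besides the mixed case just described, our exclusions do not cover:

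- LSP masses below 250 GeV;
- masses below 280 GeV ($\mu>0$) or 410 GeV ($\mu<0$) when $T_R>T_f$;
- negative $\mu$ with $\tan\beta<10$ or $m_H<2$ TeV;
- moduli with $\zeta<10^{-3}$, as can occur for special couplings [16].

The density bounds (3.5)–(3.7) remain valid in these cases.

## 5. Conclusions

A decaying modulus produces neutralinos together with entropy, and eq. (3.5) limits the net dilution for any decay history. With ordinary branching ratios a light Higgsino retains essentially its full thermal density. For reheating below freeze-out its density is larger still, by an amount bounded in (3.7) and (3.8).

Making the neutralino a subdominant DM component therefore does not save the 300 GeV Higgsino of the non-thermal CMSSM. Under the stated assumptions, a Higgsino-like LSP above 250 GeV with $T_R\leq T_f$ requires $M>3$ TeV, whatever its share of DM. At $m_\chi=300$ GeV and $T_R=5$ GeV it requires $M\gtrsim7$ TeV for positive $\mu$ and $M\gtrsim5.5$ TeV for negative $\mu$.

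Two extensions seem worthwhile:

- Inserting the full temperature dependence of coannihilation in (3.9) would strengthen the bounds, especially for light Higgsinos.
- Applying (3.5) to explicit compactifications with several moduli would test them without solving their coupled cosmological evolution for the neutralino density.
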